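\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\hL}{\hat{\mathcal L}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\om}{\omega}

\title{A Short Proof of the Almost Sure Invariance Principle for Random
Distance Expanding Maps with a Nonuniform Decay of Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the quenched almost sure invariance principle of Dragi\v cevi\'c and
Hafouta, with a smaller error term, from bounds on two conditional moments of the
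Birkhoff sums and Skorokhod's embedding of a single random variable.
\end{abstract}

\section{Introduction}

This note gives a short proof of the main theorem of Dragi\v cevi\'c and
Hafouta~\cite[Theorem~2]{DH}. That theorem is a quenched almost sure invariance
principle (ASIP) for the sums
\[
S_n^\om\psi=\sum_{j=0}^{n-1}\psi_{\sigma^j\om}\circ f_\om^j,\qquad
f_\om^j=f_{\sigma^{j-1}\om}\circ\dots\circ f_\om ,
\]
where the $f_\om$ are distance expanding maps driven by an ergodic system
$(\Omega,\mathcal F,\bbP,\sigma)$ and the $\psi_\om$ are H\"older continuous.
Correlations are controlled only between visits of $\sigma^n\om$ to a set
$E\subset\Omega$, an idea due to Kifer~\cite{Kif}. The supremum norm of the sum up
to the first visit is assumed to lie in $L^p(\bbP)$, with $p\ge6$.

The proof in~\cite{DH} passes to the system induced on $E$ and extends Gou\"ezel's
spectral method~\cite{Go} to processes that are unbounded in $L^p$. It uses
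twisted transfer operators, a hierarchy of blocks and gaps, estimates in the
Prokhorov metric and Zaitsev's strong approximation theorem. Later results, such
as~\cite{DHS,Ha,DoH}, have other hypotheses: a scaling condition on the
observable, mixing of the base, or uniform expansion. The other standard route to
an ASIP for non-invertible maps is approximation by a reverse martingale; see
\cite{HNTV,DFGV,Su,DHL}. There one proves a strong law with a rate for the
conditional variances. One then invokes either the Scott--Huggins embedding of
tail series~\cite{SH} or the theorem of Cuny and Merlev\`ede~\cite{CM}, which is
built on that embedding.

Our argument belongs to the martingale family, but it quotes no invariance
principle and no embedding theorem for martingales, and it needs no induced
system. It has two parts. Theorem~\ref{abstract} shows that an ASIP holds whenever
the first two moments of the $n$th sum, conditioned on the position of the orbit
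at time $n$, are close to constants. Lemma~\ref{moments} checks this by removing
the last $O(\ln n)$ excursions from the sum. What remains then has time to mix, so
a crude polynomial bound on a H\"older norm suffices. The only dynamical input is
the random Ruelle--Perron--Frobenius theorem of~\cite{MSU}, in terms of which the
hypotheses of~\cite{DH} are stated.

Several of the ideas are classical. The martingale approximation is
Gordin's~\cite{Gor}, and the use of Skorokhod's embedding for martingales goes
back to Strassen~\cite{Str}. Eberlein~\cite{Eb} obtained ASIPs with error
$O(n^{1/2-\kappa})$, for some $\kappa>0$, from assumptions on conditional means and
variances in forward time. Couplings assembled from dyadic blocks appear
in~\cite{MR,CDM}. Our estimate of the embedding times is a relative of the
secondary martingale--coboundary decomposition of~\cite{KKM}. The closest earlier
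result to Theorem~\ref{abstract} is \cite[Theorem~2.3]{CM}.

The error exponents in~\cite{DH} are $a_p=\frac{p}{4(p-1)}+\frac1p$ for
approximation by Gaussian sums and $\frac12a_p+\frac14$ for approximation by
Brownian motion. Under the same assumptions we obtain $\frac14+\frac1{2p}$ for
both.

\section{Random distance expanding maps}\label{setting}

We work in the setting of~\cite{DH}, which comes from~\cite{MSU,HK}. The base
$\sigma$ is an invertible, ergodic, measure preserving map of a complete
probability space $(\Omega,\mathcal F,\bbP)$. The fibers $\cE_\om$ are the
sections, assumed compact, of a measurable set $\cE\subset\Omega\times\cX$, where
$(\cX,\rho)$ is a compact metric space of diameter at most $1$. The maps
$f_\om\colon\cE_\om\to\cE_{\sigma\om}$ are onto and jointly measurable. For some
constant $\xi>0$, some random variables $n_\om,D_\om\in\mathbb N$ and
$\gamma_\om>1$, and a.e.\ $\om$, the following hold:
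\begin{itemize}
\item (\emph{exactness}) $f_\om^{n_\om}$ maps every ball of radius $\xi$ in
$\cE_\om$ onto $\cE_{\sigma^{n_\om}\om}$;
\item (\emph{pairing}) if $x,x'\in\cE_{\sigma\om}$ and $\rho(x,x')<\xi$, then the
preimages of $x$ and $x'$ under $f_\om$ can be listed as $y_1,\dots,y_k$ and
$y_1',\dots,y_k'$, with $k\le D_\om$ and
$\rho(y_i,y_i')\le\gamma_\om^{-1}\rho(x,x')$.
\end{itemize}

Fix $\alpha\in(0,1]$. For a function $g$ on a fiber, let $v(g)$ be the least
constant such that $|g(x)-g(x')|\le v(g)\rho(x,x')^\alpha$ whenever
$\rho(x,x')<\xi$, and put $\|g\|_{\alpha,\xi}=\|g\|_\infty+v(g)$. The potential
$\phi$ and the observable $\psi$ are measurable real functions on $\cE$ with
$v(\phi_\om),v(\psi_\om)\le H_\om$, where $H\ge1$ and $\ln H\in L^1(\bbP)$. The
series
\[
Q_\om=\sum_{j\ge1}H_{\sigma^{-j}\om}
\big(\gamma_{\sigma^{-j}\om}\cdots\gamma_{\sigma^{-1}\om}\big)^{-\alpha}
\]
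converges for a.e.\ $\om$ \cite[Chapter~2]{MSU}.

Let $x,x'\in\cE_{\sigma^n\om}$ with $\rho(x,x')<\xi$. Iterating the pairing
property matches their preimages $y_i,y_i'$ under $f_\om^n$ so that
\[
\rho(f_\om^jy_i,f_\om^jy_i')\le
(\gamma_{\sigma^j\om}\cdots\gamma_{\sigma^{n-1}\om})^{-1}\rho(x,x'),
\qquad 0\le j<n .
\]
Summing the H\"older bounds over $j$ gives
\begin{equation}\label{dist}
|S_n^\om\varphi(y_i)-S_n^\om\varphi(y_i')|\le Q_{\sigma^n\om}\,\rho(x,x')^\alpha
\qquad\text{for }\varphi\in\{\phi,\psi\}.
\end{equation}

\subsection{Transfer operators}

Put $\cL_\om g(x)=\sum_{f_\om y=x}e^{\phi_\om(y)}g(y)$ and
$\cL_\om^n=\cL_{\sigma^{n-1}\om}\circ\dots\circ\cL_\om$. By
\cite[Theorem~3.1]{MSU}, there are measurable families of numbers
$\lambda_\om>0$, functions $h_\om>0$ with $\|h_\om\|_{\alpha,\xi}<\infty$, and
probability measures $\nu_\om$ such that
\[
\cL_\om h_\om=\lambda_\om h_{\sigma\om},\qquad
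\cL_\om^*\nu_{\sigma\om}=\lambda_\om\nu_\om,\qquad \nu_\om(h_\om)=1 .
\]
Let $\mu_\om=h_\om\nu_\om$ and $\hL_\om^ng=\cL_\om^n(gh_\om)/\cL_\om^nh_\om$. These
relations show that $\hL_\om^{m+n}=\hL_{\sigma^m\om}^n\hL_\om^m$ and that, for
bounded Borel functions $g$ and $u$,
\[
\int g\cdot(u\circ f_\om^n)\,d\mu_\om=\int(\hL_\om^ng)\,u\,d\mu_{\sigma^n\om}.
\]
Hence $f_\om^n$ carries $\mu_\om$ to $\mu_{\sigma^n\om}$, and
\begin{equation}\label{cond}
\bE_{\mu_\om}(g\mid f_\om^n)=(\hL_\om^ng)\circ f_\om^n .
\end{equation}
We assume throughout that $\mu_\om(\psi_\om)=0$. Centering does not change
$v(\psi_\om)$.

The hypotheses of~\cite{DH} involve the random variable $K$ in the exponential
convergence theorem \cite[Lemma~3.18]{MSU}. In the notation of~\cite{DH}, that
theorem provides $\lambda>0$ and a finite random variable $K$ such that, for
a.e.\ $\om$ and all $n\ge1$,
\begin{equation}\label{msu}
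\|\hL_\om^ng\|_\infty\le\max(1,Q_\om^{-1})\,K(\sigma^n\om)\,e^{-\lambda n}
\|g\|_{\alpha,\xi}\qquad\text{whenever }\mu_\om(g)=0 .
\end{equation}

We shall need one regularity estimate.

\begin{lemma}\label{holder}
For a.e.\ $\om$, every $n\ge1$ and $q\in\{1,2\}$,
\[
\big\|\hL_\om^n\big((S_n^\om\psi)^q\big)\big\|_{\alpha,\xi}\le
\big(1+6Q_{\sigma^n\om}+4v(\ln h_\om)\big)\big(1+\|S_n^\om\psi\|_\infty\big)^2,
\]
and $v(\ln h_\om)<\infty$.
\end{lemma}

\begin{proof}
The last claim holds because $h_\om$ is positive and H\"older continuous on a
compact set. Put $g=(S_n^\om\psi)^q$, $N=1+\|S_n^\om\psi\|_\infty$ and
$c=Q_{\sigma^n\om}+v(\ln h_\om)$. Take $x,x',y_i,y_i'$ as in~\eqref{dist} and let
$t=\rho(x,x')^\alpha$. Then
\[
\hL_\om^ng(x)=\sum_i\pi_ig(y_i),\qquad \hL_\om^ng(x')=\sum_i\pi_i'g(y_i'),
\]
where the probability vectors $\pi$ and $\pi'$ are proportional to the values of
$w=h_\om e^{S_n^\om\phi}$ at the two sets of preimages. In particular
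$\|\hL_\om^ng\|_\infty\le N^2$. By~\eqref{dist} we have
$|\ln w(y_i)-\ln w(y_i')|\le ct$, so
$\pi_i'\ge e^{-2ct}\pi_i\ge(1-2ct)\pi_i$. Therefore
$\sum_i|\pi_i-\pi_i'|=2\sum_i(\pi_i-\pi_i')^+\le4ct$. Also by~\eqref{dist},
$|g(y_i)-g(y_i')|\le2NQ_{\sigma^n\om}t$. Together these give
$v(\hL_\om^ng)\le4cN^2+2NQ_{\sigma^n\om}$, and the lemma follows.
\end{proof}

\section{An invariance principle from two conditional moments}

Let $(X_n)_{n\ge0}$ be random elements of a Polish space such that $X_{n+1}$ is a
measurable function of $X_n$. Write $\bE_n=\bE(\,\cdot\mid X_n)$, so that
$\bE_n\bE_k=\bE_n$ for $k\le n$. Let $Y_n$ be a centered real function of $X_n$,
and put
\[
S_n=\sum_{k=0}^{n-1}Y_k,\qquad s_n=\|S_n\|_{L^2}.
\]

\begin{theorem}\label{abstract}
Suppose that, for a nondecreasing sequence of numbers $(b_n)_{n\ge1}$, almost
surely
\begin{equation}\label{hyp}
|Y_{n-1}|\le b_n,\qquad|\bE_nS_n|\le b_n,\qquad|\bE_n(S_n^2)-s_n^2|\le b_n^2 .
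\end{equation}
Then $s_n\le4b_n\sqrt n$. If $r>0$ satisfies $b_n(b_n+s_n)=O(n^{2r})$, then there
are numbers $0=V_0\le V_1\le\cdots$ with
\begin{equation}\label{var}
0\le s_n^2-V_n\le b_n^2,
\end{equation}
and a coupling of $(X_n)$ with a standard Brownian motion $W$, such that for every
$\delta>0$
\begin{equation}\label{asip}
|S_n-W(V_n)|+|S_n-W(s_n^2)|=o(n^{r+\delta})\quad\text{a.s.}
\end{equation}
\end{theorem}

The proof uses Skorokhod's embedding in its basic form; see
\cite[Lemmas~14.4 and~14.5]{Kal}.

\begin{lemma}[Skorokhod]\label{sk}
To each centered probability measure $\eta$ on $\bbR$ one can assign, measurably
in $\eta$, the law of a random pair $a\le0\le a'$ with the following property. If
$B$ is a standard Brownian motion independent of $(a,a')$ and
$\tau=\inf\{t\ge0:B(t)\in\{a,a'\}\}$, then $B(\tau)$ has law $\eta$, and
\[
\bE\tau=\int x^2\,d\eta,\qquad\bE\tau^2\le4\int x^4\,d\eta .
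\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{abstract}]
We pass to a reverse martingale, embed a finite block of it backwards in time,
estimate the embedding times, and join the blocks.

\medskip
\emph{First step: the martingale.} Put $M_n=S_n-\bE_nS_n$, $V_n=\bE M_n^2$ and
\[
d_k=M_{k+1}-M_k=\bE_kS_{k+1}-\bE_{k+1}S_{k+1}.
\]
Then $d_k$ is a function of $X_k$, $\bE_{k+1}d_k=0$ and $|d_k|\le3b_{k+1}$. For
$i<j<k$ we have $\bE_k(d_id_j)=\bE_k(d_j\,\bE_{i+1}d_i)=0$. Thus
\[
\bE_k(M_k^2)=\sum_{j<k}\bE_k(d_j^2),\qquad V_k=\sum_{j<k}\bE d_j^2 .
\]
In particular $V_n$ is nondecreasing and $V_n\le9nb_n^2$. The identity
$s_n^2=V_n+\bE(\bE_nS_n)^2$ now gives~\eqref{var} and $s_n\le4b_n\sqrt n$.

Since $\bE_k(M_k^2)=\bE_k(S_k^2)-(\bE_kS_k)^2$, assumption~\eqref{hyp} shows that
$G_k:=\bE_k(M_k^2)-V_k$ satisfies $|G_k|\le2b_k^2$. Consequently, for $m<k$,
\begin{equation}\label{qv}
\Big|\sum_{j=m}^{k-1}\big(\bE_k(d_j^2)-\bE d_j^2\big)\Big|
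=|G_k-\bE_kG_m|\le4b_k^2 .
\end{equation}

\medskip
\emph{Second step: embedding one block.} Fix $m<n$. Take a copy of $X_n$, a
Brownian motion $B$ and a sequence $U$ of uniform random variables, all
independent. Set $T_n=0$. For $k=n-1,\dots,m$, in this order, construct
$(X_k,T_k)$ from $(X_{k+1},T_{k+1})$ as follows.
\begin{itemize}
\item Let $\eta$ be the conditional law of $d_k$ given $X_{k+1}$; it is centered.
Draw the pair $(a,a')$ of Lemma~\ref{sk} for $\eta$. Let $\tau_k$ be the time at
which $B(T_{k+1}+\cdot)-B(T_{k+1})$ first hits $\{a,a'\}$, and put
$T_k=T_{k+1}+\tau_k$.
\item Draw $X_k$ from its conditional law given $X_{k+1}$ and given that $d_k$
takes the value $B(T_k)-B(T_{k+1})$.
\end{itemize}
The conditional laws are those of the original process, and each draw uses a new
term of~$U$.

The $T_k$ are stopping times for the filtration generated by $B$, with $X_n$ and
$U$ included at time zero. Let $\cH_k$ be the $\sigma$-algebra generated by
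$(X_j,T_j)_{k\le j\le n}$. By the strong Markov property, the shifted Brownian
motion and the two new terms of $U$ used at stage $k$ are independent of each
other and of $\cH_{k+1}$. So Lemma~\ref{sk} applies conditionally on $\cH_{k+1}$.
It shows that the law of $X_k$ given $\cH_{k+1}$ is the original law of $X_k$
given $X_{k+1}$. Hence $(X_m,\dots,X_n)$ has its original distribution, and
\begin{equation}\label{embed}
d_k=B(T_k)-B(T_{k+1}),\qquad\bE\tau_k^2\le4\bE d_k^4\le36\,b_n^2\,\bE d_k^2 .
\end{equation}
It also gives $\bE(\tau_j\mid\cH_{j+1})=\bE_{j+1}(d_j^2)$. Conditioning
successively on $\cH_{j+2},\dots,\cH_k$, we obtain
\begin{equation}\label{clock}
\bE(\tau_j\mid\cH_k)=\bE_k(d_j^2),\qquad m\le j<k\le n .
\end{equation}
In particular $\bE\tau_j=\bE d_j^2$ and $t_k:=\bE T_k=V_n-V_k$.

\medskip
\emph{Third step: the embedding times.} Let
$R_k=\sum_{j=m}^{k-1}(\tau_j-\bE\tau_j)$. By~\eqref{qv} and~\eqref{clock},
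\[
|\bE(R_k\mid\cH_k)|\le4b_n^2,\qquad m\le k\le n .
\]
Since $\tau_k$ is nonnegative and $\cH_k$-measurable, it follows that
$\bE(\tau_kR_k)\le4b_n^2\,\bE d_k^2$. Together with~\eqref{embed}, this gives
\[
\bE R_n^2=\sum_{k=m}^{n-1}\big(\operatorname{Var}\tau_k+2\bE(\tau_kR_k)\big)
\le44\,b_n^2V_n\le44\,b_n^2s_n^2 .
\]
The variable $T_k-t_k=R_n-R_k$ is $\cH_k$-measurable, so it differs from
$\bE(R_n\mid\cH_k)$ by at most $4b_n^2$. Doob's maximal inequality yields
\begin{equation}\label{doob}
\Big\|\max_{m\le k\le n}|T_k-t_k|\Big\|_{L^2}\le14\,b_ns_n+4b_n^2=O(n^{2r}).
\end{equation}
Let $\delta>0$ and $u=n^{2r+\delta}$. By~\eqref{doob}, the probability that some
$|T_k-t_k|$ exceeds $u$ is $O(n^{-2\delta})$. The times $t_k$ are deterministic,
so the reflection principle gives, for each $k$,
\[
\bP\Big(\sup_{t\ge0,\ |t-t_k|\le u}|B(t)-B(t_k)|>n^{r+\delta}\Big)
\le4e^{-n^\delta/2}.
\]
Summing over $k$, we find that $\Delta=\max_{m\le k\le n}|B(T_k)-B(t_k)|$
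satisfies
\begin{equation}\label{block}
\bP(\Delta>n^{r+\delta})=O(n^{-2\delta}),
\end{equation}
uniformly in $m$.

\medskip
\emph{Fourth step: joining the blocks.} Let $n_l=2^l-1$, and take independent
copies $(B_l,U_l)_{l\ge0}$ of $(B,U)$. Given $L$, start from an independent copy
of $X_{n_L}$. Run the second step on $[n_l,n_{l+1}]$ with $(B_l,U_l)$, for
$l=L-1,\dots,0$ in turn, feeding the output $X_{n_l}$ of each block into the next.
The input $X_{n_{l+1}}$ of block $l$ has its original law and is independent of
$(B_j,U_j)_{j\le l}$. The joint laws of $(X_{n_{l+1}},B_l,U_l)_{l<L}$ are therefore
consistent as $L$ varies. By Kolmogorov's extension theorem, all the blocks can be
realized on one probability space, on which $(X_k)_{k\ge0}$ has its original law
and the $B_l$ are independent.

Set $W(0)=0$. For the block $[m,n]=[n_l,n_{l+1}]$, define
\[
W(t)=W(V_m)+B_l(V_n-V_m)-B_l(V_n-t),\qquad V_m\le t\le V_n .
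\]
This concatenates time reversals of independent Brownian motions over
deterministic intervals, so $W$ is a standard Brownian motion. (If $(V_n)$ is
bounded, continue $W$ beyond $\sup V_n$ with an independent one.) For
$m\le k\le n$, \eqref{embed} and the definition of $W$ give
\[
M_k-M_m=B_l(T_m)-B_l(T_k),\qquad W(V_k)-W(V_m)=B_l(t_m)-B_l(t_k).
\]
These two quantities differ by at most $2\Delta_l$, where $\Delta_l$ is the
variable $\Delta$ of block $l$. By~\eqref{block} and the Borel--Cantelli lemma,
$\Delta_l=O(2^{l(r+\delta)})$ a.s. Summing over the blocks up to the one
containing $k$, we get
\[
M_k-W(V_k)=O(k^{r+\delta})\quad\text{a.s.}
\]
Next, $|S_k-M_k|\le b_k=O(k^r)$. Finally, by~\eqref{var} the variable
$W(s_k^2)-W(V_k)$ is centered Gaussian with variance $O(k^{2r})$, so it is
$O(k^{r+\delta})$ a.s., again by the Borel--Cantelli lemma. Since $\delta>0$ is
arbitrary, \eqref{asip} follows.
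\end{proof}

\section{Main result}

We return to the setting of Section~\ref{setting}. Let $E\subset\Omega$ be a
measurable set with $\bbP(E)>0$. By ergodicity, the time
$m_1(\om)=\min\{n\ge1:\sigma^n\om\in E\}$ is finite for a.e.\ $\om$. Put
\[
A(\om)=\big\|S^\om_{m_1(\om)}\psi\big\|_\infty .
\]
We assume that the following hold for some constants $C_1,\lambda>0$ and $p\ge2$.
\begin{itemize}
\item[(E1)] $Q_\om\le C_1$ for $\om\in E$.
\item[(E2)] For a.e.\ $\om\in E$, every $n\ge1$ with $\sigma^n\om\in E$, and every
$g$ with $\|g\|_{\alpha,\xi}<\infty$,
\[
\|\hL_\om^ng-\mu_\om(g)\|_\infty\le C_1e^{-\lambda n}\|g\|_{\alpha,\xi}.
\]
\item[(E3)] $A\in L^p(\Omega,\mathcal F,\bbP)$.
\end{itemize}
These conditions hold in the situation of \cite[Theorem~2]{DH}. The set $E$ there
is defined so that $4(1+Q_\om)$, $1/Q_\om$ and $K(\om)$, among other quantities,
are bounded on it. This gives (E1), and it gives (E2) by~\eqref{msu}. Condition
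(E3), with $p\ge6$, is the moment assumption of that theorem.

Regard the functions $\psi_{\sigma^i\om}\circ f_\om^i$ as random variables on
$(\cE_\om,\mu_\om)$, and write
\[
s_{\om,n}=\Big\|\sum_{i=1}^n\psi_{\sigma^i\om}\circ f_\om^i\Big\|_{L^2}.
\]

\begin{theorem}\label{main}
Assume {\rm(E1)--(E3)} and let $r_p=\frac14+\frac1p$. For a.e.\ $\om$, the
sequence $(\psi_{\sigma^i\om}\circ f_\om^i)_{i\ge1}$ can be coupled with
independent centered Gaussian variables $(Z_i)_{i\ge1}$ and with a standard
Brownian motion $W$ so that, for every $\delta>0$,
\begin{align}
\Big|\sum_{i=1}^n\psi_{\sigma^i\om}\circ f_\om^i-\sum_{i=1}^nZ_i\Big|
&=o(n^{r_p+\delta})\quad\text{a.s.},\label{m1}\\
\Big|\sum_{i=1}^n\psi_{\sigma^i\om}\circ f_\om^i-W(s_{\om,n}^2)\Big|
&=o(n^{r_p+\delta})\quad\text{a.s.}\label{m2}
\end{align}
Moreover, there is $C(\om)<\infty$ such that for all $n\ge1$,
\begin{equation}\label{m3}
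s_{\om,n}-C(\om)\,n^{1/p}\ln(n+1)\le\Big\|\sum_{i=1}^nZ_i\Big\|_{L^2}\le s_{\om,n}.
\end{equation}
If $s_{\om,n}^2=O(n)$, then $r_p$ can be replaced by $\frac14+\frac1{2p}$.
\end{theorem}

\begin{remark}
For $p\ge6$ we have $\frac1p<r_p<a_p<\frac12a_p+\frac14$. Hence
\eqref{m1}--\eqref{m3} contain all three assertions of \cite[Theorem~2]{DH}, and
no information on the asymptotic variance is needed for this. In~\cite{DH} the
ratio $s_{\om,n}^2/n$ converges to a positive limit, so the exponent
$\frac14+\frac1{2p}$ applies. Like that theorem, ours concerns real observables.
The embedding we use does not give the vector-valued extension that is mentioned
in a remark in~\cite{DH}.
\end{remark}

The theorem reduces to the following estimate.

\begin{lemma}\label{moments}
For a.e.\ $\om$, the variables $X_n=f_\om^n$ and
$Y_n=\psi_{\sigma^n\om}\circ f_\om^n$ on $(\cE_\om,\mu_\om)$ satisfy~\eqref{hyp}
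with $b_n=C(\om)\beta_n$, where $\beta_n=n^{1/p}\ln(n+1)$ and $C(\om)<\infty$.
\end{lemma}

\begin{proof}
Fix a typical $\om$ and write $S_n=S_n^\om\psi$. Implied constants depend on
$\om$, but not on $n$ or on the point of $\cE_\om$. Call $k\ge1$ a \emph{visit} if
$\sigma^k\om\in E$. By (E3) we have $\sum_k\bbP(A>k^{1/p})<\infty$, so the
Borel--Cantelli lemma gives
\[
A_n:=\max_{0\le k\le n}A(\sigma^k\om)=O(n^{1/p}).
\]
Let $k^+$ be the first visit after time $k$. Then
$\|S_{k^+}-S_k\|_\infty\le A(\sigma^k\om)$. Suppose that $0\le j\le k\le n$ and
that $(j,k]$ contains $N$ visits. We reach $k^+$ from $j$ by $N+1$ steps
$i\mapsto i^+$, each with $i\le k$, and we reach $k^+$ from $k$ by one such step.
Hence
\begin{equation}\label{incr}
\|S_k-S_j\|_\infty\le(N+2)A_n .
\end{equation}
In particular $|Y_{n-1}|\le3A_n=O(\beta_n)$, and $\|S_k\|_\infty=O(n^2)$ for
$k\le n$.

Given $n\ge1$, let $\ell=\lceil4\lambda^{-1}\ln(n+1)\rceil$. If $[1,n]$ contains at
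most $\ell$ visits, put $m=0$. Otherwise let $m$ be the visit for which $(m,n]$
contains exactly $\ell$ visits. In both cases $R=S_n-S_m$ is a function of $X_m$,
and $\|R\|_\infty=O(\beta_n)$ by~\eqref{incr}. We claim that
\begin{equation}\label{forget}
\bE_n(S_m^q)=\bE(S_m^q)+O(1),\qquad q=1,2 .
\end{equation}
This is trivial if $m=0$. If $m>0$, let $m'$ be the last visit in $(m,n]$, so that
$m'-m\ge\ell$. The function $g=\hL_\om^m(S_m^q)$ has mean
$\mu_{\sigma^m\om}(g)=\bE(S_m^q)$, and $\|g\|_{\alpha,\xi}=O(n^4)$ by
Lemma~\ref{holder} and (E1). By~\eqref{cond} and (E2),
\[
\bE_{m'}(S_m^q)=\big(\hL_{\sigma^m\om}^{m'-m}g\big)\circ f_\om^{m'}
=\bE(S_m^q)+O(n^4e^{-\lambda\ell}).
\]
Since $n^4e^{-\lambda\ell}\le1$, applying $\bE_n$ proves~\eqref{forget}.

With $q=1$, and since $\bE S_m=0$, we get
\[
\bE_nS_n=\bE_nS_m+\bE_nR=O(\beta_n).
\]
This holds for every $n$, so also $\bE_mS_m=O(\beta_n)$. With $q=2$ we then get
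\[
\bE_n(S_n^2)=\bE_n(S_m^2)+\bE_n\big(2R\,\bE_mS_m+R^2\big)
=\bE(S_m^2)+O(\beta_n^2).
\]
Taking expectations shows that $s_n^2=\bE(S_m^2)+O(\beta_n^2)$ as well.
Subtracting the last two relations gives the third bound in~\eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $f_\om$ carries $\mu_\om$ to $\mu_{\sigma\om}$. The sequence
$(\psi_{\sigma^i\om}\circ f_\om^i)_{i\ge1}$ therefore has the same law as the
sequence $(Y_k)_{k\ge0}$ of Lemma~\ref{moments} at the point $\sigma\om$. We apply
Theorem~\ref{abstract} to the latter, with $s_n=s_{\om,n}$ and
$b_n=O(n^{1/p}\ln(n+1))$. From $s_n\le4b_n\sqrt n$ we get
\[
b_n(b_n+s_n)=O\big(n^{1/2+2/p}\ln^2(n+1)\big),
\]
so every $r>\frac14+\frac1p$ is admissible. If $s_n^2=O(n)$, then
$b_n(b_n+s_n)=O(n^{1/2+1/p}\ln^2(n+1))$ because $p\ge2$, so every
$r>\frac14+\frac1{2p}$ is admissible. The coupling constructed in the proof of
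Theorem~\ref{abstract} does not depend on $r$.

Put $Z_i=W(V_i)-W(V_{i-1})$. These are independent centered Gaussian variables
with $\sum_{i=1}^nZ_i=W(V_n)$, so \eqref{m1} and~\eqref{m2} follow
from~\eqref{asip}. Finally, $\|\sum_{i=1}^nZ_i\|_{L^2}=\sqrt{V_n}$ lies between
$s_n-b_n$ and $s_n$ by~\eqref{var}, which proves~\eqref{m3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDM} C. Cuny, J. Dedecker and F. Merlev\`ede, \emph{Rates of convergence
in invariance principles for random walks on linear groups via martingale
methods}, arXiv:1909.08270.

\bibitem{CM} C. Cuny and F. Merlev\`ede, \emph{Strong invariance principles with
rate for ``reverse'' martingale differences and applications}, J. Theoret. Probab.
\textbf{28} (2015), 137--183.

\bibitem{DoH} D. Dolgopyat and Y. Hafouta, \emph{Rates of convergence in CLT and
ASIP for sequences of expanding maps}, arXiv:2401.08802.

\bibitem{DFGV} D. Dragi\v cevi\'c, G. Froyland, C. Gonz\'alez-Tokman and
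S. Vaienti, \emph{Almost sure invariance principle for random piecewise expanding
maps}, Nonlinearity \textbf{31} (2018), 2252--2280.

\bibitem{DH} D. Dragi\v cevi\'c and Y. Hafouta, \emph{Almost sure invariance
principle for random distance expanding maps with a nonuniform decay of
correlations}, in Thermodynamic Formalism, Lecture Notes in Math. 2290, Springer,
2021; arXiv:2005.01114.

\bibitem{DHL} D. Dragi\v cevi\'c, Y. Hafouta and J. Lepp\"anen, \emph{Decay of
correlations and limit theorems for random intermittent maps}, arXiv:2511.02359.

\bibitem{DHS} D. Dragi\v cevi\'c, Y. Hafouta and J. Sedro, \emph{A vector-valued
almost sure invariance principle for random expanding on average cocycles},
arXiv:2108.08714.

\bibitem{Eb} E. Eberlein, \emph{On strong invariance principles under dependence
assumptions}, Ann. Probab. \textbf{14} (1986), 260--270.

\bibitem{Gor} M. I. Gordin, \emph{The central limit theorem for stationary
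processes}, Soviet Math. Dokl. \textbf{10} (1969), 1174--1176.

\bibitem{Go} S. Gou\"ezel, \emph{Almost sure invariance principle for dynamical
systems by spectral methods}, Ann. Probab. \textbf{38} (2010), 1639--1671.

\bibitem{Ha} Y. Hafouta, \emph{Explicit conditions for the CLT and related results
for non-uniformly partially expanding random dynamical systems via effective RPF
rates}, arXiv:2208.00518.

\bibitem{HK} Y. Hafouta and Y. Kifer, \emph{Nonconventional Limit Theorems and
Random Dynamics}, World Scientific, 2018.

\bibitem{HNTV} N. Haydn, M. Nicol, A. T\"or\"ok and S. Vaienti, \emph{Almost sure
invariance principle for sequential and non-stationary dynamical systems}, Trans.
Amer. Math. Soc. \textbf{369} (2017), 5293--5316.

\bibitem{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed.,
Springer, 2002.

\bibitem{Kif} Y. Kifer, \emph{Limit theorems for random transformations and
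processes in random environments}, Trans. Amer. Math. Soc. \textbf{350} (1998),
1481--1518.

\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne,
\emph{Martingale--coboundary decomposition for families of dynamical systems},
arXiv:1608.01853.

\bibitem{MSU} V. Mayer, B. Skorulski and M. Urba\'nski, \emph{Distance Expanding
Random Mappings, Thermodynamical Formalism, Gibbs Measures and Fractal Geometry},
Lecture Notes in Math. 2036, Springer, 2011.

\bibitem{MR} F. Merlev\`ede and E. Rio, \emph{Strong approximation of partial sums
under dependence conditions with application to dynamical systems},
arXiv:1103.3241.

\bibitem{SH} D. J. Scott and R. M. Huggins, \emph{On the embedding of processes in
Brownian motion and the law of the iterated logarithm for reverse martingales},
Bull. Austral. Math. Soc. \textbf{27} (1983), 443--459.

\bibitem{Str} V. Strassen, \emph{Almost sure behavior of sums of independent
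random variables and martingales}, Proc. Fifth Berkeley Symp. Math. Statist.
Probab., Vol. II, Part 1, Univ. California Press, 1967, 315--343.

\bibitem{Su} Y. Su, \emph{Almost surely invariance principle for non-stationary
and random intermittent dynamical systems}, arXiv:1903.09758.

\end{thebibliography}
\end{document}
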